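\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{The Dually Flat Information Manifold\\ of a von Neumann Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\M}{{\cal M}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\T}{{\cal T}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\sa}{{\rm sa}}
\newcommand{\pf}{\noindent PROOF.\\}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\maketitle
\begin{abstract}
We partition the faithful normal states of any von Neumann algebra into
dense analytic Banach manifolds, each convex under both exponential and
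ordinary mixtures. The canonical and the mixture coordinates are global
charts, and the Legendre transform between them is an analytic
diffeomorphism. The tangent bundle therefore carries all of Amari's
connections, including the Levi-Civita connection of the Bogoliubov metric.
The potentials are specified by a growth condition in imaginary time, and we
show that the construction works for all states if and only if the growth
is integrable.\\
{\bf keywords} Information manifold, mixture connection, Legendre transform,
Bogoliubov metric, Connes cocycle, Dini condition.
\end{abstract}

\section{Introduction}

Information geometry in finite dimensions rests on two systems of
coordinates. A faithful density matrix can be specified by its logarithm, or
by its expectation values. These give the $(+1)$- and the $(-1)$-affine
structures. The set of states is convex in each, and the passage from one to
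the other is a Legendre transform, which is a diffeomorphism. The two flat
connections are dual relative to the Bogoliubov-Kubo-Mori ({\em BKM})
metric. From them one gets the $(\alpha)$-connections, the Pythagorean
theorem and the projections used in estimation theory and in statistical
mechanics \cite{Amari,AN}. Our purpose is to obtain this structure in
infinite dimensions, around every faithful normal state of every von Neumann
algebra, and to find how large the tangent space can be.

The classical nonparametric manifold is due to Pistone and Sempi \cite{PS},
and Cena and Pistone \cite{CP} showed that its components are
$(-1)$-convex. Streater \cite{RFS} began the quantum theory with a manifold
of Gibbs states for form-bounded potentials. He constructed the
$(+1)$-connection and proved $(+1)$-convexity, and he left the $(-1)$-side
open. The free energy was shown to be analytic for somewhat smaller classes
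of potentials in \cite{RFSan,GS}. Orlicz norms were brought in by Streater
\cite{RFSor} and, for general von Neumann algebras, by Jen\v{c}ov\'a
\cite{J1,J2}. In her theory the mixture connection acts on the cotangent
bundle, so that it has no geodesics and cannot be averaged with the
$(+1)$-connection. Gibilisco and Isola \cite{GI} place each
$(\alpha)$-connection on its own bundle of $L^p$-spaces. The group orbits
of \cite{CIJM} give another family of Banach manifolds of states, and
Naudts \cite{Naudts} obtains dually flat submanifolds of finite dimension.

The work closest to ours is Streater's later paper \cite{RFSdual}. There,
$\sigma$ is called {\em nearby} $\rho=e^{-H}$ if
$c^{-1}\rho\leq\sigma\leq c\rho$ for some $c$. The nearby states clearly
form a $(-1)$-convex set. It is asserted in \cite[\S3]{RFSdual} that
$\rho_X=e^{-(H+X)}$ is nearby $\rho$ exactly when
\[X(s)=e^{sH}Xe^{-sH}\]
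is bounded and holomorphic for $|s|<1/2$. This condition is linear in $X$,
and it is concluded that the nearby states form a Banach manifold with both
affine structures, the norm being $\sup_s\|X(s)\|$. A potential of finite
norm does give a nearby state, as is shown there. The converse is quoted
from Araki \cite{Araki}, whose theorem, however, gives no bound that is
uniform up to the edge of the strip. In fact the conclusion fails: we show
that the states nearby a faithful density operator of infinite rank are
{\em never} $(+1)$-convex. To our knowledge the existence of a nonparametric
quantum manifold with both structures has thus remained open.

We solve the problem by controlling the growth of $X(s)$ at the edge. Let
$\omega$ be an increasing function such that $\omega(y)/y$ is decreasing, and
admit the potentials for which
\begin{equation}
\|X(s)\|\leq{\rm const}\,\frac{\omega(y)}{y},\qquad y=\tfrac12-|s|>0.
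\label{growth}
\end{equation}
Suppose that $\omega$ obeys Dini's condition
\begin{equation}
D:=\int_0^1\frac{\omega(y)}{y}\,dy<\infty.
\label{dini}
\end{equation}
The main result, Theorem~\ref{main}, is that {\em $X\mapsto\rho_X$ is an
analytic diffeomorphism from the whole Banach space of these potentials onto
an open convex cone in a Banach space of normal functionals}. For
$\omega(y)=y^\theta$, $0<\theta<1$, the cone consists of the functionals
$\rho^{1/2}k\rho^{1/2}$ in which $k$ is positive, invertible, and H\"older
continuous of order $\theta$ under the modular group. For $\omega(y)=y$ we
get the norm of \cite{RFSdual}. Its potentials do, after all, give a
$(-1)$-convex set, though a smaller one than the set of nearby states.

Our potentials are bounded, unlike those of \cite{RFS}. This is forced by
the mixture connection: we prove that a form in whose direction there is a
$(-1)$-geodesic must be bounded, and must obey eq.~(\ref{growth}) with
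$\omega=1$. Moreover, if eq.~(\ref{dini}) fails, then for the harmonic
oscillator some potential obeying eq.~(\ref{growth}) has no such geodesic.
So Dini's condition is necessary as well as sufficient.

In \S(2) we recall the Connes cocycle of two nearby states. Its value at the
edge of the strip is a holomorphic factor of the Radon-Nikodym derivative
$k$, and its logarithmic derivative is $-X(s)$. What has to be shown is
that the factor is exactly as smooth as $k$. This is done in \S(3). Results
of this type are classical for H\"older continuous matrix functions
\cite{CG}; we need operator values and an arbitrary Dini modulus, and give
a direct proof by the Green's function method of Littlewood-Paley theory
\cite{Stein}.

In \S(4) we construct the two charts and prove the main theorem. In \S(5)
we derive the dual geometry and the projection theorem, and show that the
manifold is preserved by a class of dissipative dynamics. In \S(6) we prove
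the three negative results mentioned above.

\section{Nearby States and Perturbation Theory}

Let $\A$ be a von Neumann algebra having a faithful normal state. By a
{\em weight} we shall mean a faithful normal positive linear functional. We
identify the predual $\A_*$ with Haagerup's space $L^1$ \cite{Hiai}, and
write $\rho.X=\Tr(\rho X)$. When $\A$ consists of all bounded operators on a
Hilbert space, a weight is just an injective positive operator
$\rho=e^{-H}$ of trace class. The words `weak' and `strong' refer to the
$\sigma$-weak and $\sigma$-strong$^*$ topologies, and integrals are weak
integrals. The suffix `sa' denotes the self-adjoint part of a space, and
$\lambda'=1-\lambda$.

\subsection{The Cocycle}

Fix a weight $\rho$, and put $\alpha_t(X)=\rho^{-it}X\rho^{it}$. If
$it\mapsto\alpha_t(X)$ has a holomorphic extension to a strip $|\re z|<b$,
we denote it by $X(z)$. Then
\begin{equation}
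X(z+it)=\alpha_t(X(z)),\quad X^*(z)=X(-\bar z)^*,\quad
\rho^sX(s)=X\rho^s\;\;(0\leq s<b).
\label{cont}
\end{equation}
We use three standard facts.
\begin{description}
\item[(F1)] The map $k\mapsto\rho^{1/2}k\rho^{1/2}$ is injective on $\A$,
and is an order isomorphism from $\A_\sa$ onto the set of $\eta\in\A_*$ such
that $-c\rho\leq\eta\leq c\rho$ for some $c$ \cite{Hiai}.
\item[(F2)] For $X\in\A_\sa$ there is a unique weight $\rho_X$ such that
$A(it)=\rho^{-it}\rho_X^{it}$ solves $\frac{d}{dt}A(it)=-i\alpha_t(X)A(it)$.
It determines $X$. We have $(\rho_X)_Y=\rho_{X+Y}$, and the relative entropy
obeys $S(\sigma|\rho_X)=S(\sigma|\rho)+\sigma.X$ \cite{Araki},
\cite[Ch.~12]{OP}. If $\rho=e^{-H}$, then $\rho_X=e^{-(H+X)}$.
\item[(F3)] A weight $\sigma$ obeys $\sigma\leq c\rho$ for some $c$ if and
only if $it\mapsto\rho^{-it}\sigma^{it}$ extends to a bounded weakly
continuous function $A$ on $0\leq\re z\leq1/2$, holomorphic inside. In that
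case $\sigma^{1/2}=\rho^{1/2}A(1/2)$. This is Connes' theorem
\cite[Th.~VIII.3.17]{Tak}, \cite{Hiai}.
\end{description}
Note that $\rho_X$ is not normalised. The first lemma is essentially in
\cite{Araki}.

\begin{lemma}\label{cocycle}
Let $\sigma=\rho^{1/2}k\rho^{1/2}$ be nearby $\rho$. Then
$A(it)=\rho^{-it}\sigma^{it}$ and $B(it)=\sigma^{-it}\rho^{it}$ extend to
bounded weakly continuous functions on $|\re z|\leq1/2$, holomorphic and
mutually inverse inside. The boundary values
\[a(t)=A(\tfrac12+it),\qquad b(t)=B(\tfrac12+it)\]
are strongly continuous and mutually inverse, and $a(t)a(t)^*=\alpha_t(k)$.
Moreover $\sigma=\rho_X$, where $X(z)=A(z)B'(z)$ for $|\re z|<1/2$.
\end{lemma}
\pf
By (F3), both functions extend to the right half of the strip. On the left
half put $A(z)=B(-\bar z)^*$ and $B(z)=A(-\bar z)^*$. The definitions agree
on the imaginary axis, so Morera's theorem gives holomorphy. The identities
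$AB=BA=I$ hold on the axis, and hence inside the strip. In the same way,
\begin{equation}
A(z+it)=\alpha_t(A(z))A(it),\qquad B(z+it)=B(it)\alpha_t(B(z)),
\label{coc}
\end{equation}
and these extend to the edge by continuity. From
$\sigma^{1/2}=\rho^{1/2}a(0)$, $\rho^{1/2}=\sigma^{1/2}b(0)$ and (F1) we get
$a(0)b(0)=b(0)a(0)=I$ and $k=a(0)a(0)^*$. Since $A(it)$ is unitary,
eq.~(\ref{coc}) now gives the statements about $a$ and $b$. Unitarity also
shows that $X=-A'(0)$ is self-adjoint. Differentiating eq.~(\ref{coc}) at
$z=0$ gives $A'(it)=-\alpha_t(X)A(it)$. So $\sigma=\rho_X$ by (F2), and
$X(z)=-A'(z)B(z)=A(z)B'(z)$.\eop

\subsection{The Space of Potentials}

\begin{definition}
A modulus is a function $\omega:(0,1]\rightarrow(0,1]$ with $\omega(1)=1$,
such that $\omega(y)$ is nondecreasing and $\omega(y)/y$ is nonincreasing.
We denote by $\T(\rho)$ the space of $X\in\A$ for which $X(z)$ exists in
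$|\re z|<1/2$ and
\[\|X\|_\rho:=\sup_{|s|<1/2}\frac{\frac12-|s|}{\omega(\frac12-|s|)}\,
\|X(s)\|<\infty.\]
\end{definition}
Convergence in this norm implies uniform convergence of $X(z)$ on smaller
strips, so $\T(\rho)$ is a Banach space. It is closed under adjoints. Since
$\omega(y)\geq y$, it contains every $X$ that continues to a strip of
half-width greater than $1/2$. Examples are the bounded band matrices, for
the oscillator, and the local observables of a spin chain with
translation-invariant finite-range interaction, at any temperature
\cite{Araki69}.

Until \S(6) we fix a modulus obeying eq.~(\ref{dini}). Then
\begin{equation}
\nu(X):=\int_{-1/2}^{1/2}\|X(s)\|\,ds\leq2D\|X\|_\rho.
\label{nu}
\end{equation}

\section{Analysis in the Strip}

Let $\Cc$ be the $*$-algebra of bounded strongly continuous functions
$f:{\bf R}\rightarrow\A$, with the supremum norm $\|f\|$. The harmonic
extension of $f$ to the upper half-plane is
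\[u_f(t,y)=\int p_y(t-t')f(t')\,dt',\qquad p_y(t)=\frac{y}{\pi(t^2+y^2)}.\]
It converges strongly to $f$ at the boundary. Let $\partial,\bar\partial$ be
the complex derivatives in the variable $t+iy$, and write
$|\nabla u|=\|\partial u\|+\|\bar\partial u\|$. Put
\[m_f(y)=\sup_t|\nabla u_f(t,y)|,\qquad\mu_f(y)=\sup_{0<x\leq y}x\,m_f(x).\]
In this section $C$ denotes an absolute constant. We have $m_{f^*}=m_f$ and
$\mu_f\leq C\|f\|$. The semigroup law for $p_y$ shows that $m_f$ is
nonincreasing. Hence
\begin{equation}
m_f(x)\min(x,y)\leq\mu_f(y),\qquad\mu_f(y)\leq\int_0^ym_f(x)\,dx.
\label{mu}
\end{equation}
Let $\Cc_\omega$ be the space of $f\in\Cc$ with
\[\|f\|_\omega:=\|f\|+\sup_{0<y\leq1}\frac{y\,m_f(y)}{\omega(y)}<\infty.\]
Its closed balls are closed under uniform limits, so it is a Banach space.
For $f\in\Cc_\omega$ and $y\leq1$ we have $\mu_f(y)\leq\|f\|_\omega\omega(y)$
and $\int_0^1m_f\leq D\|f\|_\omega$.

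The next estimate requires no smoothness of $f$, and the coefficient of
$\mu_f$ in it can be made small. We shall need both features.

\begin{lemma}\label{product}
Let $f\in\Cc$, $h\in\Cc_\omega$ and $w=u_{fh}-u_fu_h$. Then for
$0<y\leq r\leq1$,
\[y\,|\nabla w(t,y)|\leq C\left(\mu_f(y)\int_0^rm_h(x)\,dx+
\|f\|\,\|h\|\,\frac yr\right).\]
\end{lemma}
\pf
The function $w$ is bounded and tends weakly to zero at the boundary. It
obeys
\[-\Delta w=q:=2(\partial_tu_f\,\partial_tu_h+\partial_yu_f\,\partial_yu_h),
\qquad\|q(t,x)\|\leq Cm_f(x)m_h(x).\]
The Green's function of the half-plane is
\[G(t,y,x)=\frac1{4\pi}\log\frac{t^2+(y+x)^2}{t^2+(y-x)^2},\qquad
\int G\,dt=\min(x,y).\]
The potential $v(t,y)=\iint G(t-t',y,x)q(t',x)\,dt'dx$ thus has norm at most
$C\|f\|\int_0^\infty m_h(x)\min(1,y/x)\,dx$. This tends to zero with $y$,
and is $O(\log y)$ for large $y$. Apply a normal functional to $w-v$. We
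get a harmonic function which vanishes on the boundary and has at most
logarithmic growth. By odd reflection and Liouville's theorem it is zero. So
$w=v$.

We next bound $\ell(y,x)=\int(|\partial_tG|+|\partial_yG|)\,dt$. As $G$
decreases with $|t|$,
\[\int|\partial_tG|\,dt=2G(0,y,x)=\frac1\pi\log\frac{y+x}{|y-x|}.\]
Also $\partial_yG=\frac12\bigl(p_{y+x}-{\rm sgn}(y-x)\,p_{|y-x|}\bigr)$. Its
$L^1$-norm is at most $1$, and for $x<y$ it is at most
$\frac12\log\frac{y+x}{y-x}$, because $|\partial_yp_y|\leq p_y/y$. Therefore
\[y\,\ell(y,x)\leq C\min(x,y)+Cy\,\chi_{(y/2,2y)}(x)\log\frac{3y}{|y-x|}.\]
Now $|\nabla w(t,y)|\leq C\int_0^\infty\ell(y,x)m_f(x)m_h(x)\,dx$. By
eq.~(\ref{mu}), the first term in the bound for $y\ell$ contributes at most
\[C\mu_f(y)\int_0^rm_h(x)\,dx+C\|f\|\,\|h\|\,y\int_r^\infty x^{-2}dx.\]
For $x>y/2$ we have $m_f(x)m_h(x)\leq4\mu_f(y)\mu_h(y)/y^2$. So the second
term contributes at most $C\mu_f(y)\mu_h(y)$, and
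$\mu_h(y)\leq\int_0^rm_h$.\eop

Taking $r=1$, and using $u_{fh}=u_fu_h+w$ and $y\leq\omega(y)$, we get
\begin{corollary}\label{algebra}
$\Cc_\omega$ is a $*$-algebra, and
$\|fh\|_\omega\leq C(1+D)\|f\|_\omega\|h\|_\omega$.
\end{corollary}

By a {\em strip function} we mean a bounded weakly continuous function $F$
on $0<\re z\leq1/2$, holomorphic inside, whose boundary value
$f(t)=F(\frac12+it)$ lies in $\Cc$.

\begin{lemma}\label{strip}
For a strip function, and $0<y\leq1/4$,
\[\|\partial u_f(t,y)-iF'(\tfrac12-y+it)\|+\|\bar\partial u_f(t,y)\|
\leq C\sup\|F\|.\]
Hence $f\in\Cc_\omega$ if and only if
\[[F]:=\sup_{t,\;0<y\leq1/4}\frac{y}{\omega(y)}\|F'(\tfrac12-y+it)\|
<\infty,\]
and then $\|f\|_\omega\leq C([F]+\sup\|F\|)$.
\end{lemma}
\pf
The function $F(\frac12-y+it)$ is holomorphic in $t+iy$. Its difference
from $u_f$ is harmonic in $0<y<1/2$, is bounded by $2\sup\|F\|$, and
vanishes weakly at $y=0$. By odd reflection the difference is harmonic in
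$|y|<1/2$, and the interior estimate for the gradient gives the inequality.
The rest follows from $y\leq\omega(y)$, and from $m_f(y)\leq C\|f\|$ for
$y\geq1/4$.\eop

We now come to the step on which the existence of mixtures depends.

\begin{lemma}\label{factor}
Let $a$ and $b$ be boundary values of strip functions, with $ab=ba=I$. If
$aa^*\in\Cc_\omega$, then $a$ and $b$ lie in $\Cc_\omega$.
\end{lemma}
\pf
Put $h=aa^*$, so that $bh=a^*$, and let $w=u_{bh}-u_bu_h$. Then
\[(\partial u_b)\,u_h=(\bar\partial u_a)^*-u_b\,\partial u_h-\partial w.\]
By Lemma~\ref{strip}, $\bar\partial u_a$ and $\bar\partial u_b$ are bounded
for $y\leq1/4$. Since $h\geq\|b\|^{-2}I$, the same holds for its average
$u_h$, and so $\|u_h^{-1}\|\leq\|b\|^2$. Lemma~\ref{product} now gives, for
$0<y\leq r\leq1/4$,
\[y\,m_b(y)\leq C_1\left(\frac yr+\mu_h(y)+\mu_b(y)\int_0^rm_h\right),\]
with $C_1$ independent of $y$ and $r$. The right side is nondecreasing in
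$y$, so we may replace the left side by $\mu_b(y)$. By Dini's condition we
can fix $r$ so that $C_1\int_0^rm_h\leq1/2$. As $\mu_b(y)\leq C\|b\|$ is
finite, it follows that
\[\mu_b(y)\leq2C_1\left(r^{-1}+\|h\|_\omega\right)\omega(y),
\qquad0<y\leq r.\]
For $r\leq y\leq1$ we have $\mu_b(y)\leq C\|b\|\omega(y)/r$. Thus
$b\in\Cc_\omega$, and $a=hb^*\in\Cc_\omega$ by Corollary~\ref{algebra}.\eop

\section{The Two Charts}

\begin{definition}
$\B(\rho)$ is the set of $k\in\A$ whose orbit $t\mapsto\alpha_t(k)$ lies in
$\Cc_\omega$, with the norm of the orbit. We put
\[\Ll(\rho)=\rho^{1/2}\B(\rho)\rho^{1/2},\qquad
\Pp(\rho)=\{\sigma\in\Ll(\rho)_\sa:\sigma\geq c\rho\mbox{ for some }c>0\},\]
and give $\Ll(\rho)$ the norm of $\B(\rho)$.
\end{definition}
Thus $\B(\rho)$ is a Banach space, and a $*$-algebra with continuous
product, and its closed balls are closed in $\A$. The set $\Pp(\rho)$ is an
open convex cone in $\Ll(\rho)_\sa$. By Lemma~\ref{strip}, $\B(\rho)$
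contains $V(1/2)$ whenever $V$ continues to a strip of half-width greater
than $1/2$; in particular it contains all entire elements. If
$\omega(y)=y^\theta$ with $0<\theta<1$, then $k\in\B(\rho)$ if and only if
$\|\alpha_t(k)-k\|=O(|t|^\theta)$. This is the theorem of Hardy and
Littlewood \cite[Ch.~V, \S4]{Stein}, applied to each normal functional of the
orbit.

\subsection{The Kubo Transform}

For $X\in\T(\rho)$ put $JX=\int_{-1/2}^{1/2}X(s)\,ds$. By eq.~(\ref{cont}),
\begin{equation}
\rho^{1/2}(JX)\rho^{1/2}=\int_0^1\rho^\lambda X\rho^{\lambda'}d\lambda.
\label{kubo}
\end{equation}
To invert $J$ we use a kernel that is familiar from the perturbation theory
of modular Hamiltonians; see for example \cite{SU}. For $k\in\A$ put
\begin{equation}
\Lambda k=\frac\pi2\int\frac{\alpha_t(k)}{\cosh^2\pi t}\,dt,
\qquad\mbox{noting that}\quad
\frac\pi2\int\frac{e^{iEt}}{\cosh^2\pi t}\,dt=\frac{E/2}{\sinh(E/2)}.
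\label{Lambda}
\end{equation}

\begin{lemma}\label{linear}
$J$ is a Banach space isomorphism from $\T(\rho)$ onto $\B(\rho)$, with
inverse $\Lambda$. Both maps commute with the adjoint.
\end{lemma}
\pf
The last statement is clear. For $X\in\T(\rho)$, eq.~(\ref{nu}) shows that
$F(z)=\int_0^{1/2}X(z-s)\,ds$ is a strip function, and
$F'(z)=X(z)-X(z-\frac12)$. Its boundary value is the orbit of
$\int_0^{1/2}X(s)\,ds$. By Lemma~\ref{strip} this element lies in
$\B(\rho)$, with norm at most ${\rm const}\,\|X\|_\rho$. The other half of
$JX$ is the adjoint of the same expression for $X^*$. So $J$ is bounded.

For any $k\in\A$, the element $\Lambda k$ has the continuation
\[(\Lambda k)(z)=\frac\pi2\int\frac{\alpha_t(k)}{\cos^2\pi(z-it)}\,dt,
\qquad|\re z|<1/2.\]
At $z=\frac12-y$ the denominator is $\sin^2\pi(y+it)$, and
\[\frac1{\sin^2\pi(y+it)}=-\frac1{\pi^2(t-iy)^2}+O\Bigl(\frac1{1+t^2}\Bigr)\]
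uniformly for $0<y\leq1/2$. If $f$ is the orbit of $k$, then
$\partial u_f(0,y)=\frac1{2\pi i}\int f(t)(t-iy)^{-2}dt$. Hence
\begin{equation}
\|(\Lambda k)(\tfrac12-y)\|\leq m_f(y)+{\rm const}\,\|k\|.
\label{edge}
\end{equation}
The same bound holds at $-\frac12+y$, by taking adjoints. So $\Lambda$ is
bounded from $\B(\rho)$ to $\T(\rho)$.

Let $X\in\T(\rho)$, and let $\Phi$ be a primitive of $X(z)$. It is
continuous on the closed strip and grows at most linearly. On the two edges
$\sin^2\pi z=\cosh^2\pi t$, so integration round the strip gives
\[\Lambda JX=\frac\pi2\int
\frac{\Phi(\frac12+it)-\Phi(-\frac12+it)}{\cosh^2\pi t}\,dt
=\frac\pi{2i}\oint\frac{\Phi(z)}{\sin^2\pi z}\,dz=\Phi'(0)=X.\]
The Fourier transform in eq.~(\ref{Lambda}) has no zeros, so $\Lambda$ is
injective by Wiener's Tauberian theorem. From $\Lambda(J\Lambda k-k)=0$ we
get $J\Lambda k=k$ for $k\in\B(\rho)$.\eop

\subsection{From Potentials to States and Back}

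The first half of the next proof is the Dyson expansion used in
\cite{Araki,RFSdual}.

\begin{lemma}\label{forward}
The map $X\mapsto\rho_X$ is real-analytic from $\T(\rho)_\sa$ into
$\Pp(\rho)$. Its derivative at $0$ is $Y\mapsto-\rho^{1/2}(JY)\rho^{1/2}$.
\end{lemma}
\pf
For $X\in\T(\rho)$, not necessarily self-adjoint, let $U(z,z')$ solve
\[\frac{\partial}{\partial z}U(z,z')=-X(z)U(z,z'),\qquad U(z',z')=I\]
in the open strip. By uniqueness, $U(z+it,z'+it)=\alpha_t(U(z,z'))$. By
eq.~(\ref{nu}), $U(s,s')$ extends norm-continuously to real
$s,s'\in[-\frac12,\frac12]$, and is bounded there by $e^{\nu(X)}$. Put
$A_X(z)=U(z,0)$. Then
\begin{equation}
A_X(\tfrac12)=\sum_{n\geq0}(-1)^n\int_{1/2>s_1>\cdots>s_n>0}
X(s_1)\cdots X(s_n)\,ds_1\cdots ds_n.
\label{dyson}
\end{equation}
If $X=X^*$, then $A_X(it)=\rho^{-it}\rho_X^{it}$ is unitary. So
$A_X(s+it)=\alpha_t(A_X(s))A_X(it)$ is bounded and weakly continuous on the
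closed strip. We apply (F3) to $A_X(z)$, and to $A_X(-\bar z)^*$ with the
two weights exchanged. This shows that $\rho_X$ is nearby $\rho$, and
\begin{equation}
\rho_X=\rho^{1/2}A_X(\tfrac12)A_X(\tfrac12)^*\rho^{1/2}.
\label{rhoX}
\end{equation}

Return to general $X$. The function $F(z)=U(z,z-\frac12)$ is a strip
function bounded by $e^{\nu(X)}$. Its boundary value is the orbit of
$A_X(\frac12)$, and
\[F'(z)=-X(z)F(z)+F(z)X(z-\tfrac12).\]
By Lemma~\ref{strip}, $A_X(\frac12)\in\B(\rho)$, and its norm is bounded by
some $C_R$ on each ball $\|X\|_\rho\leq R$. The $n$-th term of
eq.~(\ref{dyson}) equals
\[\frac1{2\pi R^n}\int_0^{2\pi}e^{-in\theta}
A_{Re^{i\theta}X}(\tfrac12)\,d\theta.\]
The closed balls of $\B(\rho)$ are convex and closed in $\A$, so for
$\|X\|_\rho\leq1$ this term has norm at most $C_RR^{-n}$ in $\B(\rho)$. As
$R$ is arbitrary, $X\mapsto A_X(\frac12)$ is an entire map into $\B(\rho)$.
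The lemma now follows from eq.~(\ref{rhoX}) and Corollary~\ref{algebra}; the
linear term of $A_X(\frac12)A_X(\frac12)^*$ is $-JX$.\eop

\begin{lemma}\label{back}
Let $\sigma\in\Pp(\rho)$. Then $\sigma=\rho_X$ with $X\in\T(\rho)_\sa$.
Moreover $\T(\sigma)=\T(\rho)$ and $\Ll(\sigma)=\Ll(\rho)$, with equivalent
norms, and $\Pp(\sigma)=\Pp(\rho)$.
\end{lemma}
\pf
The weight $\sigma$ is nearby $\rho$; we use the notation of
Lemma~\ref{cocycle}. The function $aa^*$ is the orbit of $k\in\B(\rho)$. So
$a,b\in\Cc_\omega$ by Lemma~\ref{factor}. By Lemma~\ref{strip},
$\|B'(\frac12-y)\|=O(\omega(y)/y)$. Since $X(z)=A(z)B'(z)$ with $A$ bounded,
and $X(-s)=X(s)^*$, we have $X\in\T(\rho)$.

For $Y\in\A$ we have $\sigma^{-it}Y\sigma^{it}=B(it)\alpha_t(Y)A(it)$. So
$Y$ continues to the strip relative to $\sigma$ if and only if it does
relative to $\rho$, and the new continuation is $B(z)Y(z)A(z)$. As $A$ and
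$B$ are bounded and mutually inverse, the norms $\|Y\|_\sigma$ and
$\|Y\|_\rho$ are equivalent.

Next, $\sigma^{1/2}h\sigma^{1/2}=\rho^{1/2}a(0)ha(0)^*\rho^{1/2}$ for
$h\in\A$, and eq.~(\ref{coc}) gives
\[\alpha_t\bigl(a(0)ha(0)^*\bigr)=a(t)\,\sigma^{-it}h\sigma^{it}\,a(t)^*.\]
Since $a$ is invertible in the algebra $\Cc_\omega$, the map
$h\mapsto a(0)ha(0)^*$ is an isomorphism from $\B(\sigma)$ onto $\B(\rho)$.
So $\Ll(\sigma)=\Ll(\rho)$. The cones agree because $\sigma$ is nearby
$\rho$.\eop

\begin{theorem}\label{main}
Let $\rho$ be a weight on a von Neumann algebra, and let $\omega$ be a
modulus obeying Dini's condition. Then $X\mapsto\rho_X$ is a real-analytic
diffeomorphism from the Banach space $\T(\rho)_\sa$ onto the open convex cone
$\Pp(\rho)\subseteq\Ll(\rho)_\sa$. Its derivative at $X$ is
\begin{equation}
Y\mapsto-\int_0^1\rho_X^\lambda\,Y\rho_X^{\lambda'}\,d\lambda.
\label{deriv}
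\end{equation}
The cones $\Pp(\rho)$ partition the set of weights, and each is norm dense
in the positive cone of $\A_*$.
\end{theorem}
\pf
The map is injective by (F2), analytic by Lemma~\ref{forward}, and onto by
Lemma~\ref{back}. We have $\rho_{X+Y}=(\rho_X)_Y$, and the spaces at
$\rho_X$ are those at $\rho$. So we may find the derivative at $X$ by
applying Lemma~\ref{forward} to the weight $\rho_X$. By eq.~(\ref{kubo}) it
is eq.~(\ref{deriv}), and by Lemma~\ref{linear} it is an isomorphism. The
inverse function theorem shows that the inverse map is analytic. The cones
form a partition by Lemma~\ref{back}.

For the density, let $Y\in\A_\sa$ obey $\sigma.Y\geq0$ for all
$\sigma\in\Pp(\rho)$. By the Hahn-Banach theorem it is enough to show that
$Y\geq0$. Any positive invertible $k$ is the weak limit of Gaussian averages
of its orbit, which are entire, positive and invertible. So
$\Tr(k\rho^{1/2}Y\rho^{1/2})\geq0$ for all such $k$, and $Y\geq0$ by
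(F1).\eop

\section{Affine Geometry in $\M$}

Now let $\rho$ be a faithful normal state.
\begin{definition}
The information manifold of $\rho$ is
$\M=\M(\rho)=\{\sigma\in\Pp(\rho):\Tr\sigma=1\}$.
\end{definition}
It is an open convex subset of a closed affine hyperplane in
$\Ll(\rho)_\sa$; this is the {\em mixture chart}. Put
$\Psi(X)=\log\Tr\rho_X$ and
$\widehat\T(\rho)=\{X\in\T(\rho)_\sa:\rho.X=0\}$. By Theorem~\ref{main},
\[X\mapsto\rho_{X+\Psi(X)}=e^{-\Psi(X)}\rho_X\]
is an analytic diffeomorphism from $\widehat\T(\rho)$ onto $\M$; its inverse
is the {\em canonical chart}. By Lemma~\ref{back}, a change of base point
within $\M$ alters each chart only by an affine isomorphism. Bounded
potentials have form bound zero, so the manifold of \cite{RFS} is a disjoint
union of manifolds $\M(\rho)$.

\subsection{The $(\pm1)$-affine connections}

Let $v$ be the velocity at $\sigma$ of a curve $\rho_{X_\epsilon}$ in $\M$.
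Let $v^+$ be the derivative of $X_\epsilon$, and $v^-$ that of
$\rho_{X_\epsilon}$. By Theorem~\ref{main},
\[v^-=-\int_0^1\sigma^\lambda v^+\sigma^{\lambda'}d\lambda,\]
and this relation is an isomorphism between $\widehat\T(\sigma)$ and the
traceless part of $\Ll(\rho)_\sa$. The {\em BKM} metric is
\begin{equation}
g_\sigma(v,w)=\int_0^1\Tr(\sigma^\lambda v^+\sigma^{\lambda'}w^+)\,d\lambda
=-\Tr(v^-w^+).
\label{bkm}
\end{equation}
It is symmetric, and positive definite since the integrand for $w=v$ is
$\|\sigma^{\lambda/2}v^+\sigma^{\lambda'/2}\|_2^2$. In general it is a weak
metric, in that it need not define the topology of the tangent space. Let
$\nabla^{(+1)}$ and $\nabla^{(-1)}$ be the flat torsion-free connections of
the canonical and the mixture chart. The $(+1)$-parallel transport $U^+$
from $\sigma$ to $\tau$ replaces $v^+$ by $v^+-\tau.v^+$, as in \cite{RFS}.
The $(-1)$-parallel transport $U^-$ leaves $v^-$ unchanged.

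\begin{theorem}\label{geometry}
\begin{enumerate}
\item $\M$ is both $(+1)$-convex and $(-1)$-convex, and is dense in the set
of normal states.
\item The metric $g$ and the connections
\[\nabla^{(\alpha)}=\frac{1+\alpha}2\nabla^{(+1)}+
\frac{1-\alpha}2\nabla^{(-1)},\qquad\alpha\in{\bf R},\]
are analytic on the tangent bundle of $\M$, and $\nabla^{(\alpha)}$ is dual
to $\nabla^{(-\alpha)}$ relative to $g$.
\item $\Psi$ and $S(\,\cdot\,|\rho)$ are analytic and are Legendre
transforms of each other. The Hessian of each, in its own chart, is $g$.
\item $\nabla^{(0)}$ is the Levi-Civita connection of $g$. Each point is
joined by a geodesic to all points of some neighbourhood, and every geodesic
segment is a shortest $C^1$ path in $\M$ between its ends.
\end{enumerate}
\end{theorem}
\pf
(1) The images of both charts are convex, and the density follows from
Theorem~\ref{main} by normalising.

(2) The two charts are analytically compatible, so both flat connections are
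analytic, and so is $g$ by the last expression in eq.~(\ref{bkm}). Since
$\Tr v^-=0$,
\[g_\tau(U^-v,U^+w)=-\Tr\bigl(v^-(w^+-\tau.w^+)\bigr)=g_\sigma(v,w).\]
This is the duality for $\alpha=\pm1$. In differential form it reads
$Zg(V,W)=g(\nabla^{(\mp1)}_ZV,W)+g(V,\nabla^{(\pm1)}_ZW)$, and the general
case is an affine combination of these two identities.

(3) By (F2), for $\sigma\in\M$ and $X\in\widehat\T(\rho)$,
\begin{equation}
S(\sigma|\rho)+\sigma.X+\Psi(X)=S(\sigma|\rho_{X+\Psi(X)})\geq0,
\label{legendre}
\end{equation}
with equality exactly when $X$ is the canonical coordinate of $\sigma$. This
is the Legendre duality, and it shows that $S(\,\cdot\,|\rho)$ is analytic.
At corresponding points the left side is stationary in both variables, so
$d\Psi(Y)=-\sigma.Y$ and $dS(\eta)=-\Tr(\eta X)$. A second differentiation
gives eq.~(\ref{bkm}) in each case.

(4) $\nabla^{(0)}$ is torsion-free and self-dual, that is, metric. Its
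geodesic equation is an analytic differential equation in a Banach space, so
its exponential map is a local diffeomorphism \cite{Lang}. In the mixture
chart, (3) with base point $\sigma$ gives
\[g_\sigma(\eta,\eta)=\lim_{\epsilon\rightarrow0}
2\epsilon^{-2}S(\sigma+\epsilon\eta|\sigma).\]
This is jointly convex in $(\sigma,\eta)$, because $S$ is jointly convex
\cite{OP}. By (1) the $C^1$ paths with given ends form a convex set, and the
energy $\int_0^1g_\gamma(\dot\gamma,\dot\gamma)$ is a convex function on it.
A geodesic is a stationary point, and is therefore a minimum. Its energy is
the square of its length, and any path of length $L$ can be reparametrised
to have energy as near to $L^2$ as we wish. So it also minimises
length.\eop

\subsection{Reduced description and dynamics}

Let ${\cal X}\subseteq\widehat\T(\rho)$ be a finite-dimensional space of
slow variables, and let
${\cal E}=\{\rho_{X+\Psi(X)}:X\in{\cal X}\}$ be its exponential family.

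\begin{corollary}
For each $\sigma\in\M$ there is a unique $Q\sigma\in{\cal E}$ with the same
means on ${\cal X}$. The map $Q$ is analytic, its fibres are $(-1)$-convex,
and
\[S(\sigma|\tau)=S(\sigma|Q\sigma)+S(Q\sigma|\tau)\qquad
\mbox{for all }\tau\in{\cal E}.\]
\end{corollary}
\pf
As $g$ is definite, the map $v\mapsto v^-|_{\cal X}$ is onto ${\cal X}^*$.
As $\M$ is open in the mixture chart, there are then finitely many
$\sigma_j\in\M$ and a $c>0$ with $\max_j(\sigma-\sigma_j).X\geq c\|X\|$ on
${\cal X}$. By eq.~(\ref{legendre}) for the $\sigma_j$,
\[\Psi(X)+\sigma.X\geq c\|X\|-\max_jS(\sigma_j|\rho).\]
The left side has a positive-definite Hessian on ${\cal X}$. So it has a
unique stationary point, which depends analytically on $\sigma$, and this
gives $Q\sigma$. The fibres are defined by linear conditions on $\sigma$. By
eq.~(\ref{legendre}), $S(\sigma|\tau)-S(\sigma|Q\sigma)$ depends on $\sigma$
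only through its means on ${\cal X}$, so we may replace $\sigma$ by
$Q\sigma$ in it.\eop

\begin{theorem}
\begin{enumerate}
\item Let $T$ be a positive trace-preserving map from $\A_*$ to the predual
of a von Neumann algebra. Suppose that $\tilde\rho=T\rho$ is faithful and
that $T(\rho^{-it}\eta\rho^{it})=\tilde\rho^{-it}T(\eta)\tilde\rho^{it}$.
Then $T$ maps $\M(\rho)$ analytically into $\M(\tilde\rho)$.
\item Let $K,V_1,\ldots,V_n\in\A$ continue to a strip of half-width greater
than $1/2$, with $K+K^*+\sum V_j^*V_j=0$, and let
$L\eta=K\eta+\eta K^*+\sum V_j\eta V_j^*$. Then for $t\geq0$ the Lindblad
semigroup $e^{tL}$ maps $\M$ into itself, analytically in $t$ and in the
state.
\end{enumerate}
\end{theorem}
\pf
(1) The Petz dual $\tilde T$, defined by
$T(\rho^{1/2}k\rho^{1/2})=\tilde\rho^{1/2}\tilde T(k)\tilde\rho^{1/2}$, is
positive, unital and normal (see \cite[\S2.2]{J2}). It intertwines the
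modular groups, so it commutes with Poisson integrals of orbits. It is
therefore a contraction from $\B(\rho)$ to $\B(\tilde\rho)$, and it
preserves the inequality $k\geq cI$. In the mixture charts $T$ is thus a
bounded affine map.

(2) By eq.~(\ref{cont}), $V\rho^{1/2}=\rho^{1/2}V(\frac12)$ for $V=K,V_j$,
and $V(\frac12)\in\B(\rho)$. So $L$ is a bounded operator on $\Ll(\rho)$,
and $\Tr L\eta=0$. Expanding in the positive map
$\eta\mapsto\sum V_j\eta V_j^*$, we get for
$\sigma=\rho^{1/2}k\rho^{1/2}\in\M$
\[e^{tL}\sigma\geq e^{tK}\sigma e^{tK^*}
=\rho^{1/2}e^{tK(1/2)}k\,e^{tK(1/2)^*}\rho^{1/2}\geq c_t\rho\]
with $c_t>0$.\eop

Any point of $\M$ can serve as the base point in (1). In particular the
unitary dynamics of every Hamiltonian $H+X$, $X\in\T(\rho)_\sa$, preserves
$\M$.

\section{Limits to the Extension of the Manifold}

In this section $\rho=e^{-H}$ is a faithful density operator on a Hilbert
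space of infinite dimension, and $He_j=E_je_j$ for an orthonormal basis
$\{e_j\}$. The modulus need no longer obey Dini's condition.

Let $X$ be a symmetric form on the linear span of the $e_j$. By Duhamel's
formula \cite{RFS}, the velocity at $\epsilon=0$ of the curve
$e^{-(H+\epsilon X)}$ is the form $\eta=-\rho^{1/2}k\rho^{1/2}$, where
\begin{equation}
k_{jl}=X_{jl}\,\frac{\sinh((E_j-E_l)/2)}{(E_j-E_l)/2}.
\label{matrix}
\end{equation}
We take this as the definition of $\eta$ for general $X$. A $(-1)$-geodesic
through $\rho$ with this velocity is the straight line $\rho+\epsilon\eta$.
Accordingly we call $X$ {\em admissible} if $\rho\pm\epsilon\eta\geq0$ for
some $\epsilon>0$; this holds if and only if the matrix $k$ is bounded.
Normalising the curve changes $k$ only by a multiple of $I$. On a Banach
manifold of states with a smooth mixture connection, geodesics exist for
both signs of $\epsilon$, so every tangent vector must be admissible.

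\begin{theorem}\label{necessary}
An admissible form is bounded, and $X(z)$ exists for $|\re z|<1/2$, with
$\|X(s)\|\leq{\rm const}\,(\frac12-|s|)^{-1}$.
\end{theorem}
\pf
By eqs.~(\ref{Lambda}) and (\ref{matrix}), $X$ has the same matrix as the
bounded operator $\Lambda k$. The estimate (\ref{edge}) holds for every
bounded $k$, and $m_f(y)\leq C\|k\|/y$.\eop

The span of the $e_j$ is a form core for $H$. So none of the unbounded
directions of \cite{RFS,RFSan,GS} is admissible. The next result shows that
Dini's condition cannot be weakened.

\begin{theorem}\label{sharp}
Let $\rho$ be the Gibbs state of the harmonic oscillator, with
$E_j=j+{\rm const}$. Every element of $\T(\rho)_\sa$ is admissible if and
only if $\omega$ obeys eq.~(\ref{dini}).
\end{theorem}
\pf
If eq.~(\ref{dini}) holds, then $k=JX$ is bounded. Suppose that it fails. The
numbers $\gamma_n=n\,\omega(1/n)$ are nondecreasing, so
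$\gamma_n=c_1+\cdots+c_n$ with $0\leq c_n\leq n$. Let $Ve_j=e_{j+1}$, so
that $V(z)=e^zV$, and put
\[X=\sum_{n\geq1}c_ne^{-n/2}(V^n+V^{*n}).\]
The two monotonicity properties of $\omega$ give
$\gamma_n\leq(1+ny)\omega(y)/y$. So, with $y=\frac12-|s|$,
\[\|X(s)\|\leq2\sum c_ne^{-ny}=2(1-e^{-y})\sum\gamma_ne^{-ny}
\leq4\,\omega(y)/y,\]
and $X\in\T(\rho)_\sa$. The matrix $k$ is a Toeplitz matrix with the
nonnegative entry $c_n(1-e^{-n})/n$ on its $n$-th diagonal. Testing on the
vectors $e_1+\cdots+e_m$ shows that it is bounded only if these entries are
summable. But
\[\sum_n\frac{c_n}n=\sum_n\frac{\gamma_n}{n(n+1)}
=\sum_n\frac{\omega(1/n)}{n+1}=\infty.\]
\eop

Finally, one might hope to dispense with the modulus, and to take all the
nearby states, as in \cite{RFSdual}. This is not possible.

\begin{theorem}\label{nearby}
For every faithful density operator $\rho$ of infinite rank there is a
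bounded self-adjoint $X$ such that $\rho_X$ is nearby $\rho$, while
$\rho_{X/2}$ is not dominated by any multiple of $\rho$. So the states
nearby $\rho$ do not form a $(+1)$-convex set.
\end{theorem}
\pf
Fix $n$ and a strictly lower triangular $n\times n$ matrix $W$. Select $n$
eigenvectors of $H$, and relabel them so that their eigenvalues are
$E_1<\cdots<E_n$. On their span define a Hermitian matrix $X$ with zero
diagonal by
\[X_{jl}=W_{jl}\,d_{jl}\,e^{-d_{jl}/2},\qquad d_{jl}=E_j-E_l,\quad j>l.\]
Since the eigenvalues of $H$ tend to infinity, we can vary the selection so
that $E_1$ and all the ratios $E_{j+1}/E_j$ tend to infinity. Then
$\|X\|\rightarrow0$. We claim that for each real $\lambda$,
\begin{equation}
A_{\lambda X}(\tfrac12)=e^{H/2}e^{-(H+\lambda X)/2}\longrightarrow
(I+\lambda W)^{-1}.
\label{limit}
\end{equation}
For $j>l$ we have $X(s)_{jl}=W_{jl}d_{jl}e^{-d_{jl}(1/2-s)}$, which is
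bounded in $L^1[0,\frac12]$. The entries above the diagonal tend to zero in
$L^1[0,\frac12]$, so they may be dropped from eq.~(\ref{dyson}). The $m$-th
term of that series is then a sum, over the chains $j_0>j_1>\cdots>j_m$, of
\[(-\lambda)^mW_{j_0j_1}\cdots W_{j_{m-1}j_m}\;
{\rm Prob}\,(T_1<\cdots<T_m<\tfrac12).\]
Here the $T_p=\frac12-s_p$ are independent exponential random variables with
rates $d_{j_{p-1}j_p}\sim E_{j_{p-1}}$. Each rate tends to infinity, and so
does its ratio to the next. The probability therefore tends to $1$, which
proves eq.~(\ref{limit}).

Now take $W=e^{4N}-I$, where $N$ is the $n\times n$ lower shift matrix. For
$\lambda=1$ the limit is $e^{-4N}$, and $\|e^{\pm4N}\|\leq e^4$. For
$\lambda=\frac12$ the limit is $2(I+e^{4N})^{-1}$. Its first column consists
of the first $n$ Taylor coefficients of $2/(1+e^{4z})$. This function has a
pole at $z=i\pi/4$, inside the unit disc, so the coefficients are unbounded.
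Hence $\kappa_n=\|2(I+e^{4N})^{-1}\|\rightarrow\infty$.

We can thus choose disjoint sets of eigenvectors, one set for each $n$, and
matrices $X_n$ on their spans, such that
\[\|X_n\|\leq1,\qquad\|A_{X_n}(\tfrac12)^{\pm1}\|\leq2e^4,\qquad
\|A_{X_n/2}(\tfrac12)\|\geq\kappa_n-1.\]
Let $X$ be the direct sum of the $X_n$, and zero on the remaining
eigenvectors. The theorem follows from eq.~(\ref{rhoX}), applied in each
block.\eop

\section{Outlook}

The dual geometry of Amari exists around every faithful normal state, with
both affine structures on the tangent bundle and with global convex charts.
Among the growth conditions (\ref{growth}), exactly the integrable ones give
this for all states. The mean of two Dini moduli is another, so the union of
the sets $\M(\rho)$ over all Dini moduli is also convex in both senses, and
depends on nothing but $\rho$.

The manifold of \cite{RFS} is foliated by the dense submanifolds
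$\M(\rho)$. Theorem~\ref{necessary} shows that the mixture connection does
not extend to its unbounded directions, which include the change of
temperature; we make no claim here about the convexity of that larger set.
Two questions about $\M$ itself remain. We have not shown that every pair of
its points is joined by a Levi-Civita geodesic, and we have treated the
projection $Q$ only for finitely many slow variables.

\begin{thebibliography}{99}
\bibitem{Amari} S.-I. Amari, {\bf Differential-Geometrical Methods in
Statistics}, Lecture Notes in Statistics {\bf 28}, Springer, 1985.
\bibitem{AN} S.-I. Amari and H. Nagaoka, {\bf Methods of Information
Geometry}, Amer. Math. Soc., 2000.
\bibitem{Araki69} H. Araki, {\em Gibbs states of a one dimensional quantum
lattice}, Commun. Math. Phys. {\bf 14}, 120--157, 1969.
\bibitem{Araki} H. Araki, {\em Relative Hamiltonian for faithful normal
states of a von Neumann algebra}, Publ. RIMS {\bf 9}, 165--209, 1973.
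\bibitem{CP} A. Cena and G. Pistone, {\em Exponential statistical manifold},
Ann. Inst. Statist. Math. {\bf 59}, 27--56, 2007.
\bibitem{CIJM} F. M. Ciaglia, A. Ibort, J. Jost and G. Marmo, {\em Manifolds
of classical probability distributions and quantum density operators in
infinite dimensions}, arXiv:1907.00732.
\bibitem{CG} K. Clancey and I. Gohberg, {\bf Factorization of Matrix
Functions and Singular Integral Operators}, Birkh\"auser, 1981.
\bibitem{GI} P. Gibilisco and T. Isola, {\em Connections on statistical
manifolds of density operators by geometry of noncommutative $L^p$-spaces},
Inf. Dim. Anal. Quantum Probab. Relat. Top. {\bf 2}, 169--178, 1999.
\bibitem{GS} M. R. Grasselli and R. F. Streater, {\em The quantum information
manifold for $\varepsilon$-bounded forms}, Rep. Math. Phys. {\bf 46}, 2000;
arXiv:math-ph/9910031.
\bibitem{Hiai} F. Hiai, {\bf Lectures on Selected Topics in von Neumann
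Algebras}, EMS Press, 2021.
\bibitem{J1} A. Jen\v{c}ov\'a, {\em A construction of a nonparametric quantum
information manifold}, J. Funct. Anal. {\bf 239}, 1--20, 2006.
\bibitem{J2} A. Jen\v{c}ov\'a, {\em The exponential Orlicz space in quantum
information geometry}, arXiv:2301.06906.
\bibitem{Lang} S. Lang, {\bf Differential and Riemannian Manifolds},
Springer, 1995.
\bibitem{Naudts} J. Naudts, {\em Exponential arcs in manifolds of quantum
states}, arXiv:2209.12761.
\bibitem{OP} M. Ohya and D. Petz, {\bf Quantum Entropy and Its Use},
Springer, 1993.
\bibitem{PS} G. Pistone and C. Sempi, {\em An infinite-dimensional geometric
structure on the space of all the probability measures equivalent to a given
one}, Ann. Statist. {\bf 23}, 1543--1561, 1995.
\bibitem{SU} G. S\'arosi and T. Ugajin, {\em Modular Hamiltonians of excited
states, OPE blocks and emergent bulk fields}, arXiv:1705.01486.
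\bibitem{Stein} E. M. Stein, {\bf Singular Integrals and Differentiability
Properties of Functions}, Princeton Univ. Press, 1970.
\bibitem{RFS} R. F. Streater, {\em The information manifold for relatively
bounded potentials}, Proc. Steklov Inst. Math. {\bf 228}, 2000.
\bibitem{RFSan} R. F. Streater, {\em The analytic quantum information
manifold}, arXiv:math-ph/9910036.
\bibitem{RFSdual} R. F. Streater, {\em Duality in quantum information
geometry}, Open Syst. Inf. Dyn. {\bf 11}, 2004; arXiv:math-ph/0308037. Our
references are to the arXiv version.
\bibitem{RFSor} R. F. Streater, {\em Quantum Orlicz spaces in information
geometry}, Open Syst. Inf. Dyn. {\bf 11}, 2004.
\bibitem{Tak} M. Takesaki, {\bf Theory of Operator Algebras II}, Springer,
2003.
\end{thebibliography}
\end{document}
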